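\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\kk}{\langle k\rangle}

\begin{document}

\title[Global existence for the random vortex filament equation]{A direct proof of global existence for the random vortex filament equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Brze\'zniak, Gubinelli and Neklyudov~\cite{BGN} that the regularized filament equation has a unique global solution starting from any closed geometric rough path of H\"older exponent larger than $1/3$. In Fourier variables the equation is an ordinary differential equation over a commutative Banach algebra, and conservation of energy follows from one integration by parts. We use no smooth approximation of solutions, no continuity with respect to the rough path, and no earlier existence theorem for filaments.
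\end{abstract}

\maketitle

\section{The rough filament equation}

This note concerns the Cauchy problem
\begin{equation}\label{eq:filament}
\begin{cases}
\dfrac{d\gamma(t)}{dt}=u^{\gamma(t)}(\gamma(t)),\qquad t\ge 0,\\[6pt]
\gamma(0)=\gamma_0,
\end{cases}
\end{equation}
for a closed curve $\gamma(t):[0,1]\to\R^3$ carried by its own velocity field
\begin{equation}\label{eq:velocity}
u^\gamma(x)=\oint\nabla\phi(x-\gamma)\times d\gamma,\qquad x\in\R^3 .
\end{equation}
The initial curve is a geometric rough path of H\"older exponent $\nu\in(1/3,1)$. The kernel $\phi$ is of class $C^6$ and has a non-negative Fourier transform (Hypothesis~\ref{hyp}).

When $\phi(x)$ is a multiple of $|x|^{-1}$, formula \eqref{eq:velocity} is the Biot--Savart law for an ideal fluid whose vorticity is concentrated on $\gamma$. That velocity diverges on the curve, which led Rosenhead~\cite{Ros} to the kernel $(|x|^2+\mu^2)^{-1/2}$. Even with a smooth kernel, long time existence is not obvious: the flow stretches the curve, and the direct bounds on the velocity grow with its length.

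For initial curves in $H^1$, local solutions were constructed by Berselli and Bessaih~\cite{BB}. Berselli and Gubinelli~\cite{BG} showed that they are global, because a conserved energy bounds the velocity and its derivatives. Random curves such as the Brownian loop are not in $H^1$. To treat them, Bessaih, Gubinelli and Russo~\cite{BGR} interpreted \eqref{eq:velocity} through Lyons' rough paths~\cite{Ly} and Gubinelli's controlled paths~\cite{Gu}, and obtained local solutions. An extension of the energy method to this setting was announced, without details, in~\cite[Section~3.1]{BG}.

The global theorem was proved by Brze\'zniak, Gubinelli and Neklyudov~\cite[Theorem~3.4]{BGN}, and theirs is the only proof we know of. They obtain conservation of energy by approximating $\gamma_0$ with smooth curves and passing to the limit in the corresponding solutions. This requires the smooth theory of~\cite{BG} and the local existence and stability theory of~\cite{BGR}. It also requires estimates comparing compositions, integrals, velocities and energies over two different rough paths \cite[Lemmata~2.3, 2.10, 2.11 and~3.7]{BGN}, which form the larger part of the argument.

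Our aim is to prove the same theorem without any of these ingredients. The rough path stays fixed throughout. The loops it controls form a commutative Banach algebra, on which $\oint Y\,dZ$ is a bounded bilinear form. If $\phi(x)=\int e^{ik\cdot x}m(dk)$, then \eqref{eq:filament} reads
\[
\dot\gamma=\int_{\R^3}(ik\times c_k)\,e^{ik\cdot\gamma}\,m(dk),
\qquad c_k=\oint e^{-ik\cdot\gamma}\,d\gamma .
\]
The right-hand side is built from bilinear maps and the exponential of the algebra, so each mode is automatically a smooth function of $\gamma$. All that has to be estimated is the growth of $e^{ik\cdot\gamma}$ in $k$, and this one estimate yields both the local solution and the a priori bound. Moreover the energy $\frac12\int|c_k|^2m(dk)$ can be differentiated along the rough solution itself. Its derivative is $\oint(\dot\gamma\times\dot\gamma)\cdot d\gamma=0$.

The energy method is not ours. The Fourier form of the energy, the cancellation that conserves it for smooth curves, and the Cauchy--Schwarz bound on the velocity are in~\cite{BG}; see also~\cite{FG} for the Fourier analysis of the energy of Brownian filaments. The closing Gronwall argument is a condensed form of the one in~\cite{BGN}. Products and integration by parts for controlled paths are well known \cite{FH,CDLF}. Composing through the Fourier integral when exponentials grow polynomially is a classical device in Banach algebras, see for instance~\cite{Di}. What we add is the observation that this device, applied to \eqref{eq:filament}, replaces both the local theory and the approximation argument.

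\section{Controlled Loops and their Integrals}

The facts collected in this section are standard, but we prove them so that the whole argument is on the page. Vectors and matrices carry the Euclidean norm, and the products $\cdot$ and $\times$ are extended bilinearly to $\C^3$. For a path $f$ on $[0,1]$ we write $f_{\xi\eta}=f_\eta-f_\xi$. For such increments, and for any other function of $\xi\le\eta$, we put
\[
[f]_\alpha=\sup_{0\le\xi<\eta\le1}\frac{|f_{\xi\eta}|}{(\eta-\xi)^\alpha}.
\]
Expansions and iterated integrals are based at the left endpoint.

\begin{definition}
Let $\nu\in(1/3,1)$. A \emph{$\nu$-rough path} consists of a path $X:[0,1]\to\R^3$ and real $3\times3$ matrices $\XX_{\xi\eta}$ such that $[X]_\nu+[\XX]_{2\nu}<\infty$ and
\begin{equation}\label{eq:chen}
\XX_{\xi\eta}=\XX_{\xi\rho}+\XX_{\rho\eta}+X_{\xi\rho}\otimes X_{\rho\eta},\qquad \xi\le\rho\le\eta .
\end{equation}
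It is \emph{geometric} if it is a limit, in these two seminorms, of piecewise smooth paths $X^n$ equipped with $\XX^n_{\xi\eta}=\int_\xi^\eta X^n_{\xi\rho}\otimes dX^n_\rho$.
\end{definition}

We fix a geometric $\nu$-rough path with $X_0=X_1$, and write $\XX_{\xi\eta}(p,q)=\sum_{j,l}\XX^{jl}_{\xi\eta}p_jq_l$ for $p,q\in\C^3$. The identity
\begin{equation}\label{eq:sym}
\XX_{\xi\eta}(p,q)+\XX_{\xi\eta}(q,p)=(p\cdot X_{\xi\eta})(q\cdot X_{\xi\eta})
\end{equation}
holds for piecewise smooth paths by the product rule, and therefore also for $(X,\XX)$.

\begin{definition}
A \emph{controlled loop} is a pair of paths $Y:[0,1]\to\C$ and $Y':[0,1]\to\C^3$, with $Y_0=Y_1$, for which the seminorms
\[
|Y|_0=\sup|Y|,\qquad |Y|_1=[Y]_\nu+\sup|Y'|,\qquad |Y|_2=[Y']_\nu+[R^Y]_{2\nu}
\]
are finite, where $R^Y_{\xi\eta}=Y_{\xi\eta}-Y'_\xi\cdot X_{\xi\eta}$. We denote the pair by $Y$, and the space of controlled loops by $\cA$. Its norm is $\|Y\|=|Y|_0+|Y|_1+|Y|_2$.

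The same formulas define seminorms and a norm on $\cA^3$, where $Y$ is a vector and $Y'$ a matrix. We let $\cD_X\subset\cA^3$ be the real subspace on which $Y$ and $Y'$ are real.
\end{definition}

These spaces are complete, since a Cauchy sequence converges uniformly and the seminorms are lower semicontinuous under uniform convergence. As $[Y]_\nu\le[X]_\nu\sup|Y'|+[R^Y]_{2\nu}$, the space $\cD_X$ is that of~\cite{BGN}, with an equivalent norm. It contains $X$, with $X'=\mathrm{Id}$. As usual, a composition $f(Y)$ stands for the pair $(f(Y),\nabla f(Y)Y')$.

\begin{lemma}\label{lem:algebra}
With the pointwise product and $(YZ)'=ZY'+YZ'$, the space $\cA$ is a commutative Banach algebra with unit. Its exponential is $e^Y=(e^Y,e^YY')$. If $Y$ and $Y'$ are real, then
\begin{equation}\label{eq:exp}
|e^{iY}|_0=1,\qquad |e^{iY}|_1\le|Y|_1,\qquad |e^{iY}|_2\le|Y|_2+|Y|_1^2 .
\end{equation}
\end{lemma}

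\begin{proof}
We have $R^{YZ}_{\xi\eta}=Y_\xi R^Z_{\xi\eta}+Z_\xi R^Y_{\xi\eta}+Y_{\xi\eta}Z_{\xi\eta}$. Together with $[fg]_\nu\le[f]_\nu\sup|g|+[g]_\nu\sup|f|$, this gives $|YZ|_n\le\sum_{j+l=n}|Y|_j|Z|_l$ for $n=0,1,2$. Hence $\|YZ\|\le\|Y\|\|Z\|$. The formula for $e^Y$ follows from the power series and $(Y^n)'=nY^{n-1}Y'$.

Let $Y$ be real and $E=e^{iY}$. Then $|E_\xi|=1$, $|E_{\xi\eta}|\le|Y_{\xi\eta}|$ and $E'=iEY'$. This gives the first two claims in \eqref{eq:exp}, as well as $[E']_\nu\le[Y']_\nu+[Y]_\nu\sup|Y'|$. Finally
\[
R^E_{\xi\eta}=iE_\xi R^Y_{\xi\eta}+E_\xi\big(e^{iY_{\xi\eta}}-1-iY_{\xi\eta}\big),
\]
so $[R^E]_{2\nu}\le[R^Y]_{2\nu}+\frac12[Y]_\nu^2$, and the third claim follows.
\end{proof}

The next lemma constructs the integral of~\cite{Gu}, by the argument of Young~\cite{Yo}.

\begin{lemma}\label{lem:integral}
For $Y,Z\in\cA$ the limit
\begin{equation}\label{eq:integral}
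\oint Y\,dZ=\lim_{|\pi|\to0}\sum_{[\xi,\eta]\in\pi}\big(Y_\xi Z_{\xi\eta}+\XX_{\xi\eta}(Y'_\xi,Z'_\xi)\big),
\end{equation}
over partitions $\pi$ of $[0,1]$ with mesh $|\pi|$, exists. It is a bounded bilinear form on $\cA$.
\end{lemma}

\begin{proof}
Call the summand $G_{\xi\eta}$, and let $C$ denote constants depending only on $\nu$ and $(X,\XX)$. By \eqref{eq:chen}, for $\xi<\rho<\eta$,
\begin{align*}
G_{\xi\rho}+G_{\rho\eta}-G_{\xi\eta}
={}&R^Y_{\xi\rho}Z_{\rho\eta}+(Y'_\xi\cdot X_{\xi\rho})\big(Z'_{\xi\rho}\cdot X_{\rho\eta}+R^Z_{\rho\eta}\big)\\
&+\XX_{\rho\eta}(Y'_\rho,Z'_\rho)-\XX_{\rho\eta}(Y'_\xi,Z'_\xi),
\end{align*}
which has modulus at most $C\|Y\|\|Z\|(\eta-\xi)^{3\nu}$. In a partition of $[\xi,\eta]$ with $n$ interior points, some interior point has its two neighbours within $2(\eta-\xi)/n$ of each other. Remove such points one at a time. Since $\sum n^{-3\nu}<\infty$, the sum over any partition of $[\xi,\eta]$ differs from $G_{\xi\eta}$ by at most $C\|Y\|\|Z\|(\eta-\xi)^{3\nu}$. Thus refining $\pi$ changes the sum in \eqref{eq:integral} by $O(|\pi|^{3\nu-1})$, and the limit exists. The case $[\xi,\eta]=[0,1]$ gives $|\oint Y\,dZ|\le C\|Y\|\|Z\|$.
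\end{proof}

Integrals involving vectors are defined componentwise. The following integration by parts is the only place where we use that the rough path is geometric.

\begin{lemma}\label{lem:parts}
For all $Y,Z\in\cA$ we have $\displaystyle\oint e^Z\,dY=-\oint Ye^Z\,dZ$.
\end{lemma}

\begin{proof}
The summands \eqref{eq:integral} of the two integrals add up to
\[
e^{Z_\xi}\Big(Y_{\xi\eta}+Y_\xi Z_{\xi\eta}+\XX_{\xi\eta}(Z'_\xi,Y'_\xi)+\XX_{\xi\eta}(Y'_\xi,Z'_\xi)+Y_\xi\,\XX_{\xi\eta}(Z'_\xi,Z'_\xi)\Big).
\]
By \eqref{eq:sym}, up to an error $O((\eta-\xi)^{3\nu})$ this equals
\[
e^{Z_\xi}\Big(Y_{\xi\eta}+Y_\xi Z_{\xi\eta}+Y_{\xi\eta}Z_{\xi\eta}+\tfrac12Y_\xi (Z_{\xi\eta})^2\Big).
\]
By Taylor's formula, up to an error of the same order this is $Y_\eta e^{Z_\eta}-Y_\xi e^{Z_\xi}$. These increments sum to zero because $Y$ and $Z$ are closed, and the errors sum to $O(|\pi|^{3\nu-1})$.
\end{proof}

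\section{Global Evolution of a Rough Filament}

By a \emph{solution} of \eqref{eq:filament} on $[0,T]$ we mean, as in \cite{BGR,BGN}, a map $\gamma\in C([0,T],\cD_X)$ such that
\begin{equation}\label{eq:integrated}
\gamma(t)=\gamma_0+\int_0^tu^{\gamma(s)}(\gamma(s))\,ds,\qquad t\in[0,T].
\end{equation}
This is an identity between pairs: it holds for both components, at every $\xi\in[0,1]$. Lemma~\ref{lem:field} below shows that its terms are well defined. Our assumptions on the kernel are exactly those of~\cite{BGN}.

\begin{hypothesis}\label{hyp}
The kernel $\phi$ belongs to $C^6(\R^3,\R)$, and its Fourier transform is an even function $\hat\phi\ge0$ with $\int_{\R^3}(1+|k|^2)^2\hat\phi(k)\,dk<\infty$.
\end{hypothesis}

\begin{example}
Rosenhead's kernel $(|x|^2+\mu^2)^{-1/2}$, $\mu>0$, is admissible, see~\cite[Section~2.2]{BG}.
\end{example}

\begin{theorem}\label{thm:main}
Let $\nu\in(1/3,1)$, let $(X,\XX)$ be a closed geometric $\nu$-rough path, and assume Hypothesis~\ref{hyp}. For every $\gamma_0\in\cD_X$ and every $T>0$, problem \eqref{eq:filament} has exactly one solution in $C([0,T],\cD_X)$.
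\end{theorem}

The case $\gamma_0=X$ is \cite[Theorem~3.4]{BGN}. For the proof, put $\kk=1+|k|$ and $m(dk)=(2\pi)^{-3}\hat\phi(k)\,dk$. Then $m$ is a finite, positive, symmetric measure, and $\phi(x)=\int e^{ik\cdot x}m(dk)$. Hypothesis~\ref{hyp} lists four moments of $m$, but a classical argument on characteristic functions gives six.

\begin{lemma}\label{lem:moment}
$M:=\int\kk^6\,m(dk)<\infty$.
\end{lemma}

\begin{proof}
For a unit vector $n$, as $h\to0$,
\[
\int\Big(\frac{2\sin(h\,k\cdot n/2)}{h}\Big)^6m(dk)
=-\frac1{h^6}\sum_{j=0}^6(-1)^j\binom6j\phi\big((3-j)hn\big)\longrightarrow-\partial_n^6\phi(0).
\]
By Fatou's lemma $\int(k\cdot n)^6m(dk)<\infty$. Apply this to the three coordinate vectors.
\end{proof}

\begin{definition}
For $\gamma\in\cD_X$ and $k\in\R^3$ let
\[
E_k=e^{ik\cdot\gamma}\in\cA,\qquad c_k=\oint E_{-k}\,d\gamma\in\C^3,\qquad F_k=(ik\times c_k)E_k\in\cA^3 .
\]
Replacing $k$ by $-k$ conjugates all three. The vector field $F$ and the \emph{energy} $\cH$ are
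\[
F(\gamma)=\int F_k\,m(dk),\qquad \cH(\gamma)=\frac12\int|c_k|^2\,m(dk).
\]
\end{definition}

\begin{lemma}\label{lem:field}
Both integrals converge, the first as a Bochner integral in $\cA^3$. The map $F:\cD_X\to\cD_X$ is Lipschitz on bounded sets, and $F(\gamma)=u^\gamma(\gamma)$.
\end{lemma}

\begin{proof}
By \eqref{eq:exp},
\begin{equation}\label{eq:Ek}
|E_k|_0=1,\qquad|E_k|_1\le|k|\,|\gamma|_1,\qquad|E_k|_2\le|k|\,|\gamma|_2+|k|^2|\gamma|_1^2 .
\end{equation}
Since $\cA$ is a commutative Banach algebra, $E_k$ is a smooth function of $(k,\gamma)$, and its Fr\'echet derivative in $\gamma$ is $DE_k\,v=i(k\cdot v)E_k$. So $c_k$ and $F_k$ are smooth as well. By \eqref{eq:Ek}, Lemma~\ref{lem:integral} and the Leibniz rule, uniformly for $\gamma$ in any ball of $\cD_X$,
\begin{equation}\label{eq:count}
\begin{aligned}
\|E_k\|+|c_k|&\lesssim\kk^2,&\qquad\|DE_k\|+\|Dc_k\|&\lesssim\kk^3,\\
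\|F_k\|&\lesssim\kk^5,&\|DF_k\|&\lesssim\kk^6 .
\end{aligned}
\end{equation}
Lemma~\ref{lem:moment} now gives the convergence and, with the mean value inequality, the Lipschitz property. By the symmetry of $m$, the pair $F(\gamma)$ is real.

It remains to identify $F$. The evaluations $Y\mapsto Y_\xi$ and $Y\mapsto Y'_\xi$ are bounded and linear, so they commute with Bochner integrals. They show that $\int ik\,e^{ik\cdot x}E_{-k}\,m(dk)\in\cA^3$ is the pair $\nabla\phi(x-\gamma)$. The integral $\oint$ also commutes with Bochner integrals, so
\[
u^\gamma(x)=\int(ik\times c_k)\,e^{ik\cdot x}\,m(dk).
\]
By \eqref{eq:count} we may differentiate in $x$ under the integral sign. Evaluating $F(\gamma)$ at $\xi$ then gives $F(\gamma)_\xi=u^\gamma(\gamma_\xi)$ and $F(\gamma)'_\xi=\nabla u^\gamma(\gamma_\xi)\gamma'_\xi$.
\end{proof}

Since $F$ is continuous, the solutions of \eqref{eq:integrated} are precisely the $C^1$ solutions of the ordinary differential equation $\dot\gamma=F(\gamma)$ in $\cD_X$ with $\gamma(0)=\gamma_0$.

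\begin{lemma}\label{lem:energy}
The energy is constant along every solution.
\end{lemma}

\begin{proof}
Put $v=\dot\gamma=F(\gamma)$. Differentiate $c_k$ in time, and apply Lemma~\ref{lem:parts} with $Z=-ik\cdot\gamma$ to each component of $v$:
\begin{align*}
\dot c_k&=-i\oint E_{-k}(k\cdot v)\,d\gamma+\oint E_{-k}\,dv\\
&=-i\oint E_{-k}(k\cdot v)\,d\gamma+i\oint E_{-k}\,v\,d(k\cdot\gamma).
\end{align*}
Since $(k\times c)\times v=(k\cdot v)c-(c\cdot v)k$, it follows that
\[
c_{-k}\cdot\dot c_k=-i\oint E_{-k}\big((k\cdot v)c_{-k}-(c_{-k}\cdot v)k\big)\cdot d\gamma=\oint(F_{-k}\times v)\cdot d\gamma .
\]
By \eqref{eq:count} this is $O(\kk^5)$, locally uniformly in time, so $\cH$ can be differentiated under the integral sign. As $\int F_{-k}\,m(dk)=F(\gamma)=v$, we obtain
\[
\frac{d}{dt}\cH(\gamma)=\operatorname{Re}\int c_{-k}\cdot\dot c_k\,m(dk)=\oint(v\times v)\cdot d\gamma .
\]
Finally $v\times v$ is the zero element of $\cA^3$, because $\cA$ is commutative.
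\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The vector field $F$ is Lipschitz on bounded subsets of the Banach space $\cD_X$. By the Picard--Lindel\"of theorem there is a maximal solution $\gamma:[0,T^*)\to\cD_X$ starting from $\gamma_0$. Every other solution starting from $\gamma_0$ is a restriction of it, and it is unbounded if $T^*<\infty$.

By the Cauchy--Schwarz inequality and Lemma~\ref{lem:energy}, at every time $t<T^*$,
\[
\int\kk^3|c_k|\,m(dk)\le a:=\big(2M\cH(\gamma_0)\big)^{1/2}.
\]
Since $|\dot\gamma|_j\le\int|k|\,|c_k|\,|E_k|_j\,m(dk)$, the bounds \eqref{eq:Ek} give
\[
|\dot\gamma|_0\le a,\qquad|\dot\gamma|_1\le a|\gamma|_1,\qquad|\dot\gamma|_2\le a\big(|\gamma|_2+|\gamma|_1^2\big).
\]
We integrate these inequalities in turn, using Gronwall's lemma for the last two:
\[
|\gamma(t)|_0\le|\gamma_0|_0+at,\qquad
|\gamma(t)|_1\le|\gamma_0|_1e^{at},\qquad
|\gamma(t)|_2\le\big(|\gamma_0|_2+|\gamma_0|_1^2\big)e^{2at}.
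\]
Thus $\|\gamma(t)\|$ stays bounded on bounded time intervals, and $T^*=\infty$.
\end{proof}

\begin{remark}
Geometricity entered only through \eqref{eq:sym}, so the proof covers weakly geometric rough paths. We also never used that $m$ has a density. By Bochner's theorem, the result therefore holds for every real positive definite kernel of class $C^6$.
\end{remark}

\end{document}
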